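\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TFNP}{\textsf{TFNP}}
\newcommand{\PPP}{\textsf{PPP}}
\newcommand{\PPA}{\textsf{PPA}}
\newcommand{\PLS}{\textsf{PLS}}
\newcommand{\SAP}{\textsf{SAP}}
\newcommand{\Pigeon}{\textsc{Pigeon}}
\newcommand{\Ramsey}{\textsc{Ramsey}}
\newcommand{\BiRamsey}{\textsc{BiRamsey}}
\newcommand{\Pig}[3]{#1\text{-}\textsc{Pigeon}^{#2}_{#3}}
\newcommand{\poly}{\mathrm{poly}}

\title{Separating Ramsey from Pigeonhole Principles by Counting Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
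Jain, Li, Robere and Xun used collision-free pseudoexpectation operators to prove that the $\TFNP$ problem \Ramsey{} has no black-box reduction to \Pigeon. We give a short proof that needs no proof complexity. It rests on one count: all decision trees that query exactly $D$ pigeons have the same number of collision-free leaves. The proof also gives the strong forms of their theorem, namely that \Ramsey{} and \BiRamsey{} lie outside black-box $\SAP$ and that the multicollision hierarchy is strict at all compression rates. With one more paragraph it rules out Turing reductions, which answers a question from their paper.
\end{abstract}

\section{Introduction}

A finite existence theorem with checkable witnesses defines a total search problem, and reductions between such problems compare the strength of the theorems. The pigeonhole principle gives \Pigeon, the complete problem for $\PPP$ \cite{Pap94}: find a collision in a map from $N+1$ pigeons to $N$ holes. Ramsey's theorem gives \Ramsey{} \cite{Kra05}: find a clique or independent set of size $n/2$ in a graph on $2^n$ vertices.

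The textbook proof of Ramsey's theorem applies the pigeonhole principle many times. Goldberg and Papadimitriou \cite{GP17} conjectured that one application is enough, in the sense that $\Ramsey\in\PPP$. Jain, Li, Robere and Xun showed that this fails for reductions that access the graph only through queries.

\begin{theorem}[\cite{JLRX24}]\label{thm:main}
No efficient black-box reduction takes \Ramsey{} to \Pigeon.
\end{theorem}

Their proof, the only one we know of, develops a new kind of pseudoexpectation operator. The purpose of this paper is to replace that machinery by an elementary count.

\subsection{Our Results}

As in \cite{JLRX24}, the lower bound passes through the problem of finding multicollisions.

\begin{definition}
Let $t\ge2$ and $M>(t-1)N$. In $\Pig{t}{M}{N}$ the input is a map $h\colon[M]\to[N]$ from pigeons to holes. A solution is a \emph{$t$-collision}, that is, $t$ distinct pigeons with the same image.
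\end{definition}

Thus \Pigeon{} is $\Pig{2}{N+1}{N}$. We prove two explicit bounds on the depth $d\ge1$ of a reduction (Definition~\ref{def:red}). Neither depends on the size of the target instance.

\begin{theorem}\label{thm:pigeon}
Let $s>t\ge2$. If $\Pig{s}{M}{N}$ has a depth-$d$ reduction to $\Pig{t}{m}{\ell}$, then $s(d+1)^2>N$.
\end{theorem}

\begin{theorem}\label{thm:ramsey}
If $\Ramsey_n$ or its bipartite version $\BiRamsey_n$ has a depth-$d$ reduction to $\Pig{t}{m}{\ell}$, then $(t+1)(2d+n+2)^2>2^{n/(4t)}$.
\end{theorem}

For $t=2$ this says $d=\Omega(2^{n/16})$, which proves Theorem~\ref{thm:main}.

\paragraph{The Pecking Order.}
For a nondecreasing, polynomially bounded function $b\ge2$, let $b$-\Pigeon{} ask for a $b(n)$-collision when there are $2^n$ holes. Any admissible number of pigeons up to $2^{\poly(n)}$ is allowed. The resulting hierarchy is called the Pecking Order in \cite{JLRX24}. The class $\SAP^{dt}$ consists of the problems with an efficient black-box reduction to $b$-\Pigeon{} for some $b(n)=n^{o(1)}$. Functions $a$ and $b$ are \emph{polynomially close} if some polynomial $p$ satisfies $a(n)\le b(p(n))$ and $b(n)\le a(p(n))$ for all $n$. Our two bounds give the strong forms of Theorem~\ref{thm:main} proved in \cite{JLRX24}.

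\begin{corollary}\label{cor:classes}\leavevmode
\begin{enumerate}
\item[(a)] Neither \Ramsey{} nor \BiRamsey{} is in $\SAP^{dt}$.
\item[(b)] If $a\ge b$ and the two are not polynomially close, then $a$-\Pigeon{} has no efficient black-box reduction to $b$-\Pigeon, whatever the numbers of pigeons. This includes $a=t+1$ and $b=t$ for each constant $t\ge2$.
\end{enumerate}
\end{corollary}

\paragraph{Turing reductions.}
The first open problem in \cite{JLRX24} asks whether these separations survive when the reduction may make many adaptive calls. They do. We know of no earlier proof of this.

\begin{theorem}\label{thm:turing}
Theorem~\ref{thm:main} and Corollary~\ref{cor:classes} also hold for black-box Turing reductions.
\end{theorem}

\subsection{Our Techniques}

A reduction to $\Pig{t}{m}{\ell}$ computes the hole of each target pigeon $i$ by a shallow decision tree $T_i$. To defeat it, we want $t$ of these trees to reach the same output along consistent paths, none of which sees a collision in $h$. Together such paths put at most $t$ pigeons in any hole of $h$, so they do not help in finding a larger collision.

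On a random $h$, each tree is unlikely to see a collision. But $m$ may be just $(t-1)\ell+1$, so we cannot afford to discard even one tree. The count has to be exact.

Suppose the desired paths do not exist. Then each target hole $y$ has a tree $Q_y$, making exactly $D=(t-1)d^2$ queries, that reads every collision-free path to $y$ present in the input. On such a path, running $T_i$ before $Q_y$ only \emph{reorders} the queries of $Q_y$. The number of collision-free ways to answer $D$ queries is $L=N(N-1)\cdots(N-D+1)$, whichever queries are asked. So each of the $m$ target pigeons claims $L$ of the $\ell L$ collision-free leaves of the trees $Q_y$. Some leaf is claimed $t$ times, and it contains the desired paths.

\subsection{Related Works}

\paragraph{Relationship with the work of Jain, Li, Robere and Xun.}
We take from \cite{JLRX24} the route through multicollisions and the observation that $t$ partial matchings cannot contain a $(t+1)$-collision. Our tree $Q_y$ is a variant of a tree built in their Section~4.\footnote{There, each round selects $t-1$ arbitrary conjunctions. For $t\ge3$ some care is needed, because a conjunction need not share a variable with $t-1$ others that already contradict one another. We select a maximal disjoint family.} The graph construction in Section~\ref{sec:ramsey} is their adaptation of one due to Kraj\'i\v{c}ek \cite{Kra05} and Komargodski, Naor and Yogev \cite{KNY19}. We prove everything we use.

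The difference lies in the lower bound. Building on \cite{FGPR24}, their proof turns the matching pseudodistribution into a linear operator on polynomials, defines witnessing families and collision-free operators, and shows that such operators preclude reductions. It then bounds the weight of a witnessing family by an induction over the nodes of a decision tree. Step~2 of Lemma~\ref{lem:key} replaces all of these steps. It uses no weights, so there is also no consistency of marginals to check.

\paragraph{Relationship with earlier decision tree arguments.}
The plan of building a tree for each hole and then counting branches goes back to the separation of $\PPA$ from $\PPP$ by Beame, Cook, Edmonds, Impagliazzo and Pitassi \cite{BCEIP98}. Our point is that this older style of argument is enough for \Ramsey. Trees for holes are also used to separate $\PLS$ from $\PPP$ \cite{GHJ22,BT22}, and related counts appear in bounded arithmetic \cite{Nar24}. Querying certificates in rounds is the method of Blum and Impagliazzo \cite{BI87}. Taking a maximal disjoint family is the main step in the sunflower lemma of Erd\H{o}s and Rado \cite{ER60}.

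\paragraph{Other separations.}
Bennett, Ghentiyala and Stephens-Davidowitz \cite{BGS25} separate multicollision problems at certain compression rates. Hub\'a\v{c}ek \cite{Hub26} finds two collision-free paths with the same output by sampling a random input, in a setting where the target has twice as many pigeons as holes. Kiselev \cite{Kis26} extends separations whose source is a tight pigeonhole problem to randomized reductions.

\subsection{Open problems}

\begin{enumerate}
\item Theorem~\ref{thm:pigeon} stops at depth about $\sqrt N$ for constant $s$. Is there a reduction of depth $N^{1/2+o(1)}$?
\item Can a count of this kind rule out randomized reductions from \Ramsey{} to \Pigeon?
\end{enumerate}

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:ramsey} derives the results on \Ramsey{} from Theorem~\ref{thm:pigeon}, which is proved in Section~\ref{sec:count}. Section~\ref{sec:turing} treats Turing reductions and is not needed for the other results.

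\section{Preliminaries}\label{sec:prelim}

\subsection{Ramsey Theory}

A set of vertices is \emph{homogeneous} if it is a clique or an independent set. In a bipartite graph, a pair of vertex sets from opposite sides is homogeneous if all or none of the edges between them are present.

Let $K=\lceil n/2\rceil$. The problem $\Ramsey_n$ asks for a homogeneous set of size $K$ in a graph on $2^n$ vertices. The problem $\BiRamsey_n$ asks for a homogeneous pair of $K$-sets in a bipartite graph with $2^n$ vertices on each side. Some definitions also accept a loop or an asymmetric adjacency entry as a solution. The graphs we construct have neither.

\begin{lemma}[Erd\H{o}s \cite{Erd47}]\label{lem:erdos}
Let $k\ge3$ and $N\le2^{k/2}$. Some graph on $[N]$ has no homogeneous $k$-set, and some bipartite graph with both sides $[N]$ has no homogeneous pair of $k$-sets.
\end{lemma}

\begin{proof}
In a uniformly random graph of each kind, the expected numbers are at most
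\[
\frac{N^k}{k!}\,2^{1-\binom k2}\le\frac{2^{1+k/2}}{k!}<1
\qquad\text{and}\qquad
\Big(\frac{N^k}{k!}\Big)^2 2^{1-k^2}\le\frac{2}{(k!)^2}<1.\qedhere
\]
\end{proof}

\subsection{Decision Tree Reductions}

A query to a graph reveals whether two vertices are adjacent. A query to $h\colon[M]\to[N]$ reveals the hole of one pigeon, so a decision tree for $h$ has $N$ children at each internal node. We assume that no query is repeated along a path.

A path from the root records a partial map from pigeons to holes, and we use the same name for both. It is \emph{collision-free} if this map is injective. Paths are \emph{consistent} if any two agree on the pigeons they share. The union of consistent collision-free paths may contain collisions. Two different root-to-leaf paths of one tree are never consistent.

\begin{definition}\label{def:red}
A \emph{depth-$d$ reduction} from a search problem $R$ to $\Pig{t}{m}{\ell}$ consists of trees $T_1,\dots,T_m$ with outputs in $[\ell]$, and a \emph{decoder} tree $g_I$ for each $t$-set $I\subseteq[m]$. All these trees query the input $x$ of $R$ and have depth at most $d$. Whenever the values $T_i(x)$ for $i\in I$ are equal, $g_I(x)$ must be a solution for $x$. A family of reductions is \emph{efficient} if $d$ and $\log m$ are at most $\poly(n)$.
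\end{definition}

The definition in \cite{JLRX24} uses Boolean queries and one tree for each bit of the target instance. A reduction of complexity $c$ in that sense has $\log m\le c$ and depth $O(c^2)$ in ours: answer a bit query by reading the whole pigeon, and run the $\lceil\log\ell\rceil$ trees for one target pigeon in turn. Our lower bounds therefore apply to it.

\section{Ramsey and Multicollisions}\label{sec:ramsey}

In this section we assume Theorem~\ref{thm:pigeon}. We treat the vertices as pigeons and pull back a graph that has no large homogeneous set.

\begin{lemma}[after \cite{Kra05,KNY19,JLRX24}]\label{lem:graph}
Suppose $K>2t$, and put $k=\lceil K/t\rceil$ and $N=\lfloor2^{k/2}\rfloor$. Let $V$ be the vertex set of $\Ramsey_n$ or of $\BiRamsey_n$. Each $h\colon V\to[N]$ defines an input $G_h$ such that the adjacency of $u$ and $v$ is determined by $h(u)$ and $h(v)$, and every solution for $G_h$ contains a $(t+1)$-collision of $h$.
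\end{lemma}

\begin{proof}
Take the graph $G$ from Lemma~\ref{lem:erdos}, and join $u$ to $v$ in $G_h$ when $h(u)h(v)$ is an edge of $G$. A set of $K$ vertices with no $(t+1)$-collision occupies at least $k$ holes. If it were homogeneous in $G_h$, those holes would be homogeneous in $G$, which is impossible. For $\BiRamsey_n$, take $G$ bipartite and apply the same count to each of the two $K$-sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
If $K\le2t$, then $2^{n/(4t)}\le2$ and there is nothing to prove. Otherwise take $k,N,V$ from Lemma~\ref{lem:graph}, and note that $tN<2^K\le|V|$.

Run the given reduction on $G_h$, answering each edge query with two queries to $h$. Let each decoder finish by querying the at most $2K\le n+1$ vertices of its output and reporting a $(t+1)$-collision among them. This reduces $\Pig{(t+1)}{|V|}{N}$ to $\Pig{t}{m}{\ell}$ in depth $2d+n+1$. By Theorem~\ref{thm:pigeon},
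\[
(t+1)(2d+n+2)^2\ \ge\ N+1\ >\ 2^{k/2}\ \ge\ 2^{n/(4t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}(a)]
The target of an efficient reduction has at most $2^{\poly(n)}$ holes, so its collision number is $t\le b(\poly(n))=n^{o(1)}$. Theorem~\ref{thm:ramsey} then forces $d\ge2^{n^{1-o(1)}}$.
\end{proof}

\section{Separations via Counting Leaves}\label{sec:count}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let $t\ge2$, $d\ge1$ and $M,N\ge(t-1)d^2$. Let $T_1,\dots,T_m$ be decision trees of depth at most $d$ that query a map $[M]\to[N]$ and have outputs in $[\ell]$. If $m>(t-1)\ell$, then there are $t$ consistent collision-free root-to-leaf paths, in $t$ different trees, with the same output.
\end{lemma}

\begin{proof}
Put $D=(t-1)d^2$. A \emph{$y$-path} is a collision-free root-to-leaf path with output $y$ in one of the $T_i$. Paths in different trees count as different, even if they record the same map. Suppose the lemma fails. Consistent $y$-paths lie in different trees, so for every $y$, no $t$ of the $y$-paths are consistent.

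\medskip\noindent\textbf{Step 1: a tree for each hole.}
For each $y\in[\ell]$ we build a tree $Q_y$ that queries exactly $D$ pigeons on every input and has the following property:
\begin{equation}\label{eq:star}
\text{if $h$ extends a $y$-path $C$, then on input $h$ the tree $Q_y$ queries every pigeon of $C$.}\tag{$*$}
\end{equation}
The tree works in $d$ rounds. Call a $y$-path \emph{open} if it agrees with all answers so far and still has an unqueried pigeon. In each round, choose a maximal family of open paths whose sets of unqueried pigeons are pairwise disjoint, and query all these pigeons.

The chosen paths are consistent, since any pigeon shared by two of them was queried earlier and both agree with the answer. So at most $t-1$ paths are chosen, and the $d$ rounds make at most $D$ queries. By maximality, each round queries a new pigeon of every open path. A $y$-path that $h$ extends has at most $d$ pigeons and stays open until all are queried, which gives \eqref{eq:star}. Finally, query further pigeons until the total is exactly $D$.

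\medskip\noindent\textbf{Step 2: the count.}
A tree that queries at least $D$ pigeons on every input has exactly
\[
L=N(N-1)\cdots(N-D+1)>0
\]
collision-free paths of length $D$ from its root, because each answer only has to avoid the earlier ones. Hence there are exactly $\ell L$ pairs $(y,\rho)$ in which $\rho$ is the map recorded at a collision-free leaf of $Q_y$.

Fix $i$. Let $P_i$ be the tree that runs $T_i$, obtains an output $y$, and then runs $Q_y$, skipping repeated queries. It always queries at least $D$ pigeons. Let $\rho$ be one of its $L$ collision-free paths of length $D$. Since $D\ge d$, the path $\rho$ begins with a root-to-leaf path of $T_i$, which is a $y$-path for some $y$. Take any input $h$ extending $\rho$. By \eqref{eq:star}, on this input $P_i$ queries the same $D$ pigeons as $Q_y$. So $\rho$ is also the map recorded at a leaf of $Q_y$. We say that $i$ \emph{claims} the pair $(y,\rho)$.

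Each $i$ claims $L$ different pairs, and $mL>(t-1)\ell L$. So some pair $(y,\rho)$ is claimed by $t$ different indices. Their $t$ many $y$-paths are all contained in $\rho$ and are therefore consistent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pigeon}]
Suppose there is a depth-$d$ reduction and $N\ge s(d+1)^2$. Since $M>N\ge(t-1)d^2$, Lemma~\ref{lem:key} applies. Let $I$ index the $t$ trees it provides, and let $\rho$ be the union of their paths. Then $\rho$ assigns at most $td$ pigeons. It puts at most $t$ in any hole, because each path puts at most one there.

Run the decoder $g_I$, answering from $\rho$. Whenever it queries an unassigned pigeon, extend $\rho$ by placing that pigeon in an empty hole. Do the same for the $s$ pigeons it outputs. At most $td+d+s\le N$ pigeons are ever assigned, so an empty hole is always available.

Now extend $\rho$ to any total map $h$. The values $T_i(h)$ for $i\in I$ are equal. But the pigeons output by $g_I(h)$ are all assigned by $\rho$, which has at most $t<s$ pigeons in each hole. They are not an $s$-collision, so the reduction fails on $h$.
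\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:ramsey}. The hierarchy follows by matching parameters.

\begin{proof}[Proof of Corollary~\ref{cor:classes}(b)]
Suppose there is an efficient reduction. Its target has at most $2^{p(n)}$ holes for some increasing polynomial $p(n)\ge n$, so it asks for a $t$-collision with $t\le b(p(n))$.

We claim that $a(n)>b(p(n))$ for infinitely many $n$. Otherwise $a(n)\le b(p(n))$ for all $n$ from some $n_0$ on. By monotonicity and $a\ge b$, the polynomial $p(n)+p(n_0)$ then shows that $a$ and $b$ are polynomially close. For the infinitely many $n$ in the claim, Theorem~\ref{thm:pigeon} gives $a(n)(d+1)^2>2^n$, contradicting $d\le\poly(n)$.
\end{proof}

\section{Separations under Turing Reductions}\label{sec:turing}

The adversary above never needs a hole that is already occupied. It can therefore handle each new call using only the holes that are still empty.

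\begin{definition}
A \emph{$(q,d,t)$-Turing reduction} for a search problem $R$ is an algorithm that takes at most $q$ adaptive steps and then gives an output. A step is either a query to the input $x$ or a \emph{call}. A call specifies a number $r$ with $2\le r\le t$ and trees $T_1,\dots,T_m$ of depth at most $d$ with outputs in $[\ell]$, where $m>(r-1)\ell$. It is answered by an $r$-collision of the map $i\mapsto T_i(x)$. The output must be a solution for $x$, whichever valid answers are given. A family of such reductions is \emph{efficient} if $q$, $d$ and every $\log m$ are at most $\poly(n)$.
\end{definition}

\begin{lemma}\label{lem:turing}
Let $s>t\ge2$ and $q,d\ge1$. If $\Pig{s}{M}{N}$ has a $(q,d,t)$-Turing reduction, then $s(q+d)^2>N$.
\end{lemma}

\begin{proof}
Suppose $N\ge s(q+d)^2$, so that $N\ge qtd+(t-1)d^2+s$. We maintain a partial map $\rho$, initially empty, with at most $t$ pigeons in each hole, such that all answers so far are valid for every $h$ extending $\rho$. Each step adds at most $td$ pigeons to $\rho$. Hence at least $(t-1)d^2+s$ pigeons remain unassigned throughout the run, and at least as many holes remain empty.

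Answer a query from $\rho$, first placing the pigeon in an empty hole if it is unassigned. At a call, substitute $\rho$ into the trees and delete every branch that sends an unassigned pigeon to an occupied hole. The resulting trees query a map from the unassigned pigeons to the empty holes. Lemma~\ref{lem:key}, with $r$ in place of $t$, gives $r$ consistent collision-free paths with a common output. Add them to $\rho$ and answer with the indices of their trees. Only empty holes receive pigeons, and each receives at most $r\le t$.

At the end, place the unassigned pigeons of the output in distinct empty holes, and extend $\rho$ to a total map. Every answer was valid for this map, but the output is not an $s$-collision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
As in Section~\ref{sec:ramsey}, assume $K>2t$ and run a $(q,d,t)$-Turing reduction for $\Ramsey_n$ or $\BiRamsey_n$ on $G_h$. This gives a $(2q+n+1,2d,t)$-Turing reduction for $\Pig{(t+1)}{|V|}{N}$. Lemma~\ref{lem:turing} yields
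\[
(t+1)(2q+2d+n+1)^2>2^{n/(4t)}.
\]
In an efficient reduction to $b$-\Pigeon, every call has $r\le b(p(n))$ for a fixed polynomial $p$. Take $t=b(p(n))$. The proofs of Corollary~\ref{cor:classes}(a) and (b) now go through with this inequality and Lemma~\ref{lem:turing} in place of Theorems~\ref{thm:ramsey} and~\ref{thm:pigeon}. Theorem~\ref{thm:main} is the case $b=2$ of part (a).
\end{proof}

\end{document}
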